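# The Einstein Constraint Equations on Compact Manifolds At and Below the Scaling Regularity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the constant mean curvature (CMC) conformal method past the scaling exponent $s=n/2$. On a compact $n$-manifold we give necessary and sufficient conditions for the Lichnerowicz equation to have a minimal weak solution when the metric lies in $H^s\cap L^\infty$ with $s>(n+2)/4$ and the transverse-traceless tensor lies in $L^2$. On 3-manifolds this means $s>5/4$. The exponent is sharp: below it, a generic conformal class contains no weak CMC solution. We also show that $s=n/2$ is the exact threshold for finite volume, and that on 3-manifolds Maxwell's $H^s\times H^{s-1}$ theory has an analogue at $s=3/2$.

## 1. Introduction

A vacuum initial data set is a Riemannian manifold $(M^n,\tilde g)$ with a symmetric $(0,2)$-tensor $\tilde K$ satisfying the Hamiltonian and momentum constraints

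$$R_{\tilde g}-|\tilde K|^2_{\tilde g}+(\operatorname{tr}_{\tilde g}\tilde K)^2=0,\qquad \operatorname{div}_{\tilde g}\tilde K-d\operatorname{tr}_{\tilde g}\tilde K=0. \tag{1}$$

Following work of Choquet-Bruhat [CB04], Maxwell [Ma05] constructed all CMC solutions of (1) on compact manifolds in $H^s\times H^{s-1}$ with $s>n/2$. Holst, Nagy and Tsogtgerel [HNT09] treated metrics in $W^{s,p}$ with $s\ge1$ and $s>n/p$, and the underlying elliptic theory was corrected and extended in [HMT23]. The Yamabe problem has been studied in the same range [Zh23][ACR25]. All of these metrics are Hölder continuous and lie strictly above the scaling of the equations. Square integrable transverse-traceless tensors are allowed in [Pa22] (see also [Gi24]), but again for such metrics. Conformal deformations of discontinuous metrics appear in [ACM14][WWX26], where the metric is smooth off a small singular set. To our knowledge there has been no general existence theory for the conformal method with $s\le n/2$. This paper provides one.

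The CMC conformal method starts from a metric $g$, a transverse-traceless tensor $\sigma$ and a constant $\tau$, and sets

$$\tilde g=\phi^{N-2}g,\qquad \tilde K=\phi^{-2}\sigma+\frac\tau n\tilde g,\qquad N=\frac{2n}{n-2}.$$

With $a=4\frac{n-1}{n-2}$, $A=|\sigma|_g^2$ and $B=\frac{n-1}{n}\tau^2$, system (1) becomes the Lichnerowicz equation

$$-a\Delta_g\phi+R_g\phi=A\phi^{-N-1}-B\phi^{N-1}. \tag{2}$$

Let $\lambda_g$ be the Yamabe invariant. For smooth data [Is95], and for $s>n/2$ [Ma05], equation (2) has a positive solution in exactly four cases:

1. $\sigma\not\equiv0$, $\tau\ne0$;
2. $\sigma\not\equiv0$, $\tau=0$, $\lambda_g>0$;
3. $\sigma\equiv0$, $\tau=0$, $\lambda_g=0$;
4. $\sigma\equiv0$, $\tau\ne0$, $\lambda_g<0$.

Our main result, Theorem 4.5, extends this classification to $g\in H^s\cap L^\infty$ with $s>(n+2)/4$ and $\sigma\in L^2$. It extends all the way to $s=1$ if $\tau=0$ or if $\lambda_g$ is finite.

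The statement requires three adjustments. First, the conformal factor can be unbounded already at $s=n/2$ (Example 6.4), so we seek distributional solutions of (1) with $\log\phi\in H^1$. Second, this class admits spurious solutions such as Green's functions, so we select the minimal solution. Third, the sign of $\lambda_g$ is replaced by that of a related quantity $c_g$. For $s\ge n/2$ the two signs agree, and the minimal solutions are exactly the solutions in $H^1$ (Corollary 4.6).

The results, including the sharpness statements of Theorem 7.3, are summarized below. Here $g$ is always bounded and uniformly positive, and generic means residual in $H^s\cap C^0$.

| Regularity of $g$ | Conclusion |
|---|---|
| $s=n/2$ | The four cases hold as stated, with $\phi\in H^1$ and finite volume. |
| $(n+2)/4<s<n/2$ | The four cases hold with $c_g$. For generic $g$, every solution has infinite volume. |
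| $1\le s<(n+2)/4$ | For generic $g$ there is no weak solution, for any $\sigma$ and $\tau$. |

We also prove York splitting for $g\in W^{1,n}\cap L^\infty$ (Theorem 5.2). For $n=3$ and $s=3/2$ we determine exactly which data yield solutions with the full regularity $H^{3/2}\times H^{1/2}$ (Theorem 6.3).

Some questions remain open. We do not settle the borderline $s=(n+2)/4$. For $1<s<n/2$ we obtain $\log\phi\in H^1$, and do not claim $\log\phi\in H^s$. Below $W^{1,n}$ we take $\sigma$ as given and do not study how many transverse-traceless tensors there are.

Several of our tools come from earlier work. Curvature in $H^1\cap L^\infty$ is due to Geroch and Traschen [GT87]; see also [LL15]. Jaye, Maz'ya and Verbitsky [JMV12] used the equation for $\log\phi$ to study linear Schrödinger operators with form-bounded distributional potentials, a class that includes $R_g$ when $s=n/2$. The trichotomy defined by $c_g$ is modelled on criticality theory [PT06][LP18]. Convexity in $\phi^2$ goes back to [BBL81], our comparison argument adapts [BO86], and a variational treatment of (2) appears in [GN16]. The counterexamples combine the flexibility of negative scalar curvature [Lo95] with a collective effect of small perturbations like the one in [CM82].

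## 2. Weak Solutions for Rough Metrics

Throughout, $M$ is a smooth, compact, connected manifold without boundary, of dimension $n\ge3$, with a smooth background metric $\hat g$. A *rough metric* is a symmetric tensor $g\in H^1\cap L^\infty$ with $g\ge c\hat g$ almost everywhere for some $c>0$. Integrals, gradients and inner products refer to $g$ unless otherwise indicated. We use the Gagliardo–Nirenberg inclusion [BM18]

$$H^s\cap L^\infty\subset W^{1,2s},\qquad s\ge1. \tag{3}$$

Let $\mathscr A$ be the algebra of functions in $H^1\cap L^\infty$. We say $\eta_k\to\eta$ *boundedly* if the sequence is bounded in $\mathscr A$ and converges almost everywhere. It then converges weakly in $H^1$. Every functional

$$\eta\mapsto\int\langle X,\nabla\eta\rangle+f\eta,\qquad X\in L^2,\ f\in L^1, \tag{4}$$

is continuous under bounded convergence. In particular it is determined on $\mathscr A$ by its values on smooth functions.

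The Christoffel symbols of $g$ are in $L^2$, so its Ricci tensor is a distribution in $H^{-1}+L^1$. Pairing it with $\eta\,g^{-1}dV_g$ defines the scalar curvature $R(\eta)$ as a functional of the form (4). From now on $X$ and $f$ denote its coefficients. They are polynomials in $\hat\nabla g$ of degrees one and two respectively, with coefficients depending smoothly on $g$.

If $u\in H^1$ and $\phi=e^u$, the Christoffel symbols of $\tilde g=\phi^{N-2}g$ are also in $L^2$. Pairing $\operatorname{Ric}_{\tilde g}$ with $\eta\,g^{-1}dV_g$ defines the distribution $\phi^{N-2}R_{\tilde g}$, which is

$$\mathscr R_u(\eta)=R(\eta)+a\int\langle\nabla u,\nabla\eta\rangle-|\nabla u|^2\eta. \tag{5}$$

This is the usual transformation law for smooth $g$ and $u$, and it persists under mollification.

Let $\mathbb LW$ be the trace-free part of $\mathcal L_Wg$. A symmetric trace-free tensor $\sigma\in L^2$ is *transverse-traceless* if $\int\langle\sigma,\mathbb LW\rangle=0$ for all smooth $W$. The density being integrated is pointwise unchanged when $(g,\sigma)$ is replaced by $(\tilde g,\phi^{-2}\sigma)$. So for constant $\tau$ this condition is the weak momentum constraint for $(\tilde g,\tilde K)$. The Hamiltonian constraint, multiplied by $\phi^{N-2}$, reads $\mathscr R_u=F(\phi)$, where

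$$F(\phi)=A\phi^{-N-2}-B\phi^{N-2}.$$

We allow $A$ to be any nonnegative function in $L^1$, and $B$ any nonnegative constant.

**Definition 2.1.** *Let $\phi=e^u$ with $u\in H^1$, and suppose $A\phi^{-N-2}$ and $B\phi^{N-2}$ are integrable. We call $\phi$ a weak solution if $\mathscr R_u(\eta)=\int F(\phi)\eta$ for all $\eta\in\mathscr A$, and a supersolution if $\mathscr R_u(\eta)\ge\int F(\phi)\eta$ for all nonnegative $\eta\in\mathscr A$. A weak solution $\phi$ is minimal if every supersolution either dominates $\phi$ or is a constant multiple of it.*

The integrability conditions say exactly that $\phi^{1-N/2}\tilde K\in L^2$.

Unless $A$ and $B$ both vanish, $c\phi$ is not a supersolution for $c<1$. A minimal solution then lies below every supersolution and is unique. If $A=B=0$, supersolutions can be scaled, so every supersolution is a multiple of the minimal solution when one exists.

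The following compactness lemma is used repeatedly.

**Lemma 2.2.** *Suppose $v_k\in H^1$ have gradients bounded in $L^2$ and converge almost everywhere to $v:M\to[-\infty,\infty]$. If $v\not\equiv\infty$ and $v\not\equiv-\infty$, then $v\in H^1$ and $v_k\to v$ weakly in $H^1$.*

*Proof:* Let $\bar v_k$ be the mean of $v_k$. By the Poincaré inequality and Rellich's theorem, any subsequence of $v_k-\bar v_k$ has a further subsequence converging weakly in $H^1$ and almost everywhere to a finite function. Along it $\bar v_k$ converges in $[-\infty,\infty]$, and the hypothesis makes the limit finite. $\square$

Definition 2.1 is related as follows to the ordinary distributional form of (2),

$$\int a\langle\nabla\phi,\nabla\zeta\rangle+\langle X,\nabla(\phi\zeta)\rangle+f\phi\zeta=\int F(\phi)\phi\zeta,\qquad\zeta\in C^\infty(M). \tag{6}$$

**Lemma 2.3.** *A weak solution satisfies (6) if $\phi(1+|\nabla u|^2+|\hat\nabla g|^2)$ and $B\phi^{N-1}$ are integrable. If $g\in W^{1,n}$ and $\phi\in H^1$ is positive almost everywhere, then $\phi$ is a weak solution if and only if $A\phi^{-N-1}\in L^1$ and (6) holds.*

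*Proof:* For the first claim take $\eta=\zeta\min(\phi,k)$. The terms quadratic in $\nabla u$ cancel on $\{\phi<k\}$. The remaining quadratic term is bounded by a multiple of $\int_{\phi\ge k}\phi|\nabla u|^2$, which tends to zero. The other terms converge by dominated convergence, since $A\phi^{-N-1}\le A+A\phi^{-N-2}$. The hypotheses of this claim hold if $g\in W^{1,n}$ and $\phi\in H^1$.

For the converse, note that (6) extends to $\zeta\in\mathscr A$. Take $\zeta=\eta/(\phi+t)$, and put $u_t=\log(\phi+t)$ and $\theta_t=\phi/(\phi+t)$. Then

$$a\int\big(\langle\nabla u_t,\nabla\eta\rangle-|\nabla u_t|^2\eta\big)+R(\theta_t\eta)=\int F(\phi)\theta_t\eta.$$

Since $|\nabla\theta_t|\le|\nabla u_t|$, the choice $\eta=1$ bounds $\|\nabla u_t\|_{L^2}$ and $\int A\phi^{-N-2}\theta_t$ uniformly in $t$. Hence $u=\log\phi\in H^1$ and $A\phi^{-N-2}\in L^1$. As $t\to0$, we have $\nabla u_t=\theta_t\nabla u\to\nabla u$ in $L^2$ and $\theta_t\to1$ boundedly, so $\phi$ is a weak solution. $\square$

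## 3. The Yamabe Type of a Rough Metric

For $h\in\mathscr A$ let $Q(h)=a\int|\nabla h|^2+R(h^2)$, and define

$$\lambda_g=\inf_{h\not\equiv0}\frac{Q(h)}{\|h\|_{L^N}^2},\qquad c_g=\inf_{h\ge1}Q(h).$$

Either quantity may be $-\infty$. If $Q(h)<0$, then $Q(|h|+\epsilon)<0$ for small $\epsilon$. It follows that $c_g<0$ if and only if $\lambda_g<0$. Also $\lambda_g>0$ implies $c_g>0$. So the two signs can differ only when $\lambda_g=0$.

We will see that they agree whenever $Q$ satisfies a Gårding inequality

$$Q(h)\ge\delta\|h\|_{H^1}^2-C\|h\|_{L^2}^2,\qquad\delta>0. \tag{7}$$

**Lemma 3.1.** *Inequality (7) implies $\lambda_g>-\infty$. It holds if $g\in W^{1,n}$. It also holds for any rough metric whose scalar curvature is bounded below, as a distribution, by a function in $L^{n/2}$.*

*Proof:* The first claim follows from Hölder's inequality. Any $Z\in L^n$ is the sum of a bounded function and one of small $L^n$ norm. So the Sobolev inequality gives, for every $\epsilon>0$,

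$$\|Zh\|_{L^2}\le\epsilon\|h\|_{H^1}+C_\epsilon\|h\|_{L^2}. \tag{8}$$

If $g\in W^{1,n}$, apply this with $Z=|X|+|f|^{1/2}$ to $R(h^2)=\int2h\langle X,\nabla h\rangle+fh^2$. If $R\ge-V$, apply it with $Z=|V|^{1/2}$. $\square$

The link between $Q$ and weak solutions is the Picone identity, which follows from (5) on expanding the square:

$$Q(h)=D_u(h)+\mathscr R_u(h^2),\qquad D_u(h):=a\int|\nabla h-h\nabla u|^2. \tag{9}$$

**Definition 3.2.** *A function $\phi=e^u$ with $u\in H^1$ is unpunctured if there are $h_k\in\mathscr A$ with $h_k\to\phi$ almost everywhere and $D_u(h_k)\to0$.*

Up to the factor $a$, $D_u(h_k)$ is the Dirichlet energy of $h_k/\phi$ in the metric $\tilde g$. So the condition expresses that the set where $\phi$ blows up has zero capacity for $\tilde g$. If $\phi\in H^1$ it holds with $h_k=\min(\phi,k)$, because $D_u(h_k)\le a\int_{\phi\ge k}|\nabla\phi|^2$.

**Lemma 3.3.** *Let $\phi$ be a weak solution.*

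1. *If $\phi\in L^N$, then $\lambda_g>-\infty$.*
2. *If $B=0$, then $c_g\ge0$, and $c_g>0$ if in addition $A\not\equiv0$.*
3. *If $A=B=0$ and $\phi$ is unpunctured, then $c_g=0$.*

*Proof:* From (9), $Q(h)\ge\int F(\phi)h^2\ge-B\|\phi\|_{L^N}^{N-2}\|h\|^2_{L^N}$, which proves the first claim. If $B=0$, (9) gives $c_g\ge\int A\phi^{-N-2}$, which proves the second. In the third case $Q=D_u$, so for $t>0$

$$c_g\le Q(\max(1,th_k))\le t^2D_u(h_k)+a\int_{th_k\le1}|\nabla u|^2.$$

Letting $k\to\infty$ gives $c_g\le a\int_{t\phi\le1}|\nabla u|^2$. Now let $t\to\infty$. $\square$

## 4. The Hamiltonian Constraint

We begin with a comparison principle. Let $\phi=e^u$ and $\psi=e^v$ with $u,v\in H^1$, and put $w=u-v$. Given a nonnegative $h\in\mathscr A$, let $E=\nabla h-h\nabla u$ and $\eta=(h^2-\psi^2)_+$. Then $\eta\in\mathscr A$, and on $\{h>\psi\}$

$$\nabla\eta-\eta\nabla(u+v)=(h^2+\psi^2)\nabla w+2hE.$$

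Therefore

$$\mathscr R_u(\eta)-\mathscr R_v(\eta)=a\int_{h>\psi}(h^2+\psi^2)|\nabla w|^2+2h\langle E,\nabla w\rangle. \tag{10}$$

**Proposition 4.1.** *Every unpunctured weak solution is minimal. In particular, so is every weak solution in $H^1$.*

*Proof:* Let $h_k$ be as in Definition 3.2. Replacing $h_k$ by $\min(|h_k|,\phi)$ does not increase $D_u$, so we can assume $0\le h_k\le\phi$. Let $\psi$ be a supersolution. From (10) and the inequality $h^2|\nabla w|^2+2h\langle E,\nabla w\rangle\ge-|E|^2$ we obtain

$$\int_{h_k>\psi}a\psi^2|\nabla w|^2+\big(F(\psi)-F(\phi)\big)(h_k^2-\psi^2)\le D_u(h_k).$$

Both terms of the integrand are nonnegative, since $F$ is nonincreasing. By Fatou's lemma they vanish in the limit on $\{\phi>\psi\}$. So $w_+$ is constant. If the constant is zero then $\phi\le\psi$. Otherwise $\psi$ is a constant multiple of $\phi$. $\square$

To construct solutions we use the functional

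$$J(h)=Q(h)+\frac2N\int Ah^{-N}+Bh^N,\qquad 0\le h\in\mathscr A,$$

where $Ah^{-N}$ is zero wherever $A$ is. Let $m=\inf J$. Since $J$ need not control the $H^1$ norm, we obtain compactness in another way. For $t>0$ define

$$\ell_t(y)=\log\frac{y+\sqrt{y^2+t}}2,$$

which decreases to $\log y$ as $t\to0$. Suppose $m>-\infty$ and $J(\varphi)<\infty$, and let $h\in\mathscr A$ be bounded below by a positive constant. We have the pointwise identity

$$|\nabla\varphi|^2+t|\nabla h|^2-\big|\nabla\sqrt{\varphi^2+th^2}\big|^2=t\frac{|h\nabla\varphi-\varphi\nabla h|^2}{\varphi^2+th^2}=th^2|\nabla\ell_t(\varphi/h)|^2.$$

Hence the inequality $J(\sqrt{\varphi^2+th^2})\ge m$ can be written as

$$a\int h^2|\nabla\ell_t(\varphi/h)|^2+\int h^2\int_0^1F\big(\sqrt{\varphi^2+\theta th^2}\big)\,d\theta\le Q(h)+\frac{J(\varphi)-m}t. \tag{11}$$

**Lemma 4.2.** *Suppose $J(\phi_k)\to m>-\infty$, and $\phi_k\to\phi$ almost everywhere with $\phi\not\equiv0$ and $\phi\not\equiv\infty$. Suppose also that one of the following holds:*

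1. *$A=B=0$.*
2. *The sequence is nondecreasing, $J(\phi_1)<\infty$, $B\int\phi_k^N$ is bounded, and*
$$Q(\phi_k)\le\int A\phi_k^{-N}-B\phi_k^N. \tag{12}$$

*Then $\phi$ is an unpunctured weak solution.*

*Proof:* We first show that $\phi$ is a supersolution. Apply (11) with $\varphi=\phi_k$ and $t\le1$, and let first $k\to\infty$ and then $t\to0$. The part of $F$ containing $B$ is bounded in $L^{n/2}$ and converges almost everywhere, hence in $L^1$. The part containing $A$ is nonnegative, so Fatou's lemma applies to it. The gradient term is therefore bounded at each stage, and Lemma 2.2 applies to it twice. We conclude that $u=\log\phi\in H^1$, that $A\phi^{-N-2}\in L^1$, and that

$$D_u(h)+\int F(\phi)h^2\le Q(h).$$

Let $\nu(\eta)=\mathscr R_u(\eta)-\int F(\phi)\eta$, a functional of the form (4). By (9) we have $\nu(h^2)\ge0$. Taking $h=\sqrt{\eta+\epsilon}$ and letting $\epsilon\to0$ shows that $\nu(\eta)\ge0$ for all $\eta\ge0$.

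We now show $\nu=0$. By (9) again,

$$D_u(\phi_k)+\nu(\phi_k^2)=Q(\phi_k)-\int F(\phi)\phi_k^2.$$

Under the first hypothesis, $m=0$ by homogeneity, and the right side tends to zero. Under the second, the right side is at most

$$\int A\big(\phi_k^{-N}-\phi^{-N-2}\phi_k^2\big)+B\big(\phi^{N-2}\phi_k^2-\phi_k^N\big).$$

This tends to zero by dominated convergence, with majorant $A\phi_1^{-N}+B\phi^N$. Thus $D_u(\phi_k)\to0$, so $\phi$ is unpunctured, and $\nu(\phi_k^2)\to0$.

Fix $j\ge1$. Since $\nabla\ell_1(\phi_k)$ is bounded in $L^2$, the functions $\min(1,j\phi_k)^2$ converge boundedly to $\eta_j=\min(1,j\phi)^2$. They are at most $j^2\phi_k^2$, so $\nu(\eta_j)=0$. Since $|\nabla\eta_j|\le2|\nabla u|$, we have $\eta_j\to1$ boundedly, and so $\nu(1)=0$. Positivity now gives $|\nu(\eta)|\le\|\eta\|_{L^\infty}\nu(1)=0$. $\square$

In terms of $A$, $B$ and $c_g$, the four cases are as follows:

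1. $A\not\equiv0$, $B>0$;
2. $A\not\equiv0$, $B=0$, $c_g>0$;
3. $A\equiv0$, $B=0$, $c_g=0$;
4. $A\equiv0$, $B>0$, $c_g<0$.

**Proposition 4.3.** *Suppose $g$ is a rough metric with $\lambda_g>-\infty$. In each of Cases 1–4 there is an unpunctured weak solution $\phi$. If $B>0$ then $\phi\in L^N$, and if (7) holds then $\phi\in H^1$.*

*Proof:* We start with an observation about the problem with $A=B=0$. Suppose $Q\ge0$, and suppose there are nonnegative $h_k\in\mathscr A$ with

$$Q(h_k)\to0,\qquad\int\ell_1(h_k)\ge\int\ell_1(1). \tag{13}$$

After multiplying each $h_k$ by a number in $(0,1]$, the two integrals are equal. Inequality (11) with $h=t=1$ then bounds $\ell_1(h_k)$ in $H^1$, so a subsequence converges in $L^1$ and almost everywhere. The normalization ensures that the limit of $h_k$ is neither identically $0$ nor identically $\infty$. By Lemma 4.2 it is an unpunctured solution with $A=B=0$, and by Lemma 3.3 we have $c_g=0$.

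In Case 3, a minimizing sequence for $c_g$ satisfies (13), and the observation provides the solution.

In the other cases $m>-\infty$. Indeed, $J\ge0$ in Case 2, and if $B>0$ then

$$J(h)\ge\lambda_g\|h\|_{L^N}^2+\frac{2B}N\|h\|_{L^N}^N. \tag{14}$$

For each integer $k\ge1$ we minimize $J$ over $\mathscr K_k=\{h\in\mathscr A:0\le h\le k\}$. We have $J(1)<\infty$, and on $\mathscr K_k$

$$Q(h)\ge a\|\nabla h\|_{L^2}^2-2k\|X\|_{L^2}\|\nabla h\|_{L^2}-k^2\|f\|_{L^1}.$$

So a minimizing sequence has a boundedly convergent subsequence. By weak lower semicontinuity and Fatou's lemma, its limit $\phi_k$ is a minimizer.

The minimizers can be chosen nondecreasing in $k$. To see this, let $\varphi$ minimize over $\mathscr K_{k+1}$. Then

$$J(\max(\phi_k,\varphi))+J(\min(\phi_k,\varphi))=J(\phi_k)+J(\varphi),$$

and $\min(\phi_k,\varphi)\in\mathscr K_k$. So $\max(\phi_k,\varphi)$ also minimizes over $\mathscr K_{k+1}$.

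Clearly $J(\phi_k)$ decreases to $m$. Since $J(t\phi_k)\ge J(\phi_k)$ for $0<t\le1$, differentiating at $t=1$ gives (12). If $B>0$, (14) bounds $\phi_k$ in $L^N$. To apply Lemma 4.2 it remains to see that $\phi=\sup_k\phi_k$ is neither identically $0$ nor identically $\infty$.

In Cases 1 and 2, $\phi_1>0$ almost everywhere on $\{A>0\}$. In Case 4 there is an $h\ge0$ with $Q(h)<0$, so $J(th)<0$ for small $t$ and $m<J(0)$. Thus $\phi\not\equiv0$. If $B>0$ then $\phi\in L^N$. If $\phi\equiv\infty$ in Case 2, then (12) and dominated convergence give $Q(\phi_k)\to0$. So (13) holds for large $k$ and $c_g=0$, a contradiction.

Finally, suppose (7) holds. In every case $\phi$ is finite almost everywhere and is the pointwise limit of functions $\phi_k\in\mathscr A$ with $Q(\phi_k)$ bounded above. We have

$$\|\phi_k\|_{L^2}^2\le L^2\operatorname{Vol}(M)+\operatorname{Vol}(\{\phi_k>L\})^{2/n}\|\phi_k\|_{L^N}^2.$$

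If $L$ is large, the last term can be absorbed in (7) for all large $k$. So $\phi_k$ is bounded in $H^1$. $\square$

When $\lambda_g=-\infty$ there is no solution of finite volume. The term $B\phi^{N-1}$ can nevertheless control a lower power of $\phi$. This is the source of the exponent $(n+2)/4$.

**Proposition 4.4.** *Suppose $g$ is a rough metric in $W^{1,q}$ with $q>(n+2)/2$. In Cases 1 and 4 there is a minimal weak solution, and it satisfies (6).*

*Proof:* We can assume $q\le n$. Let $p=q/2$ and $\beta=(p-1)(N-2)$, so that $1<\beta\le2$. Put

$$V=|f|+\frac2a|X|^2\in L^p,\qquad V_j=(V-j)_+.$$

The proofs of Propositions 4.1 and 4.3 use only that $R$ has the form (4), so they apply to $R+V_j$. The corresponding quadratic form satisfies

$$Q(h)+\int V_jh^2\ge\frac a2\|\nabla h\|_{L^2}^2-j\|h\|_{L^2}^2.$$

In Case 4 this form takes negative values for large $j$, since $V_j\to0$ in $L^1$. So for $j\ge j_0$ there are minimal solutions $\phi_j=e^{u_j}\in H^1$ of

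$$\mathscr R_{u_j}+V_j=F(\phi_j). \tag{15}$$

The function $\phi_{j+1}$ is a supersolution of (15), and so is every supersolution $\psi$ of the original equation. Hence $\phi_j\le\phi_{j+1}$ and $\phi_j\le\psi$.

Test (15) with $\eta=\min(\phi_j,k)^\beta$, where $k\ge1$. Discarding $V_j\eta$ and using $\beta\le2$, we find

$$a(\beta-1)\int_{\phi_j<k}\eta|\nabla u_j|^2+B\int\phi_j^{N-2}\eta\le\beta\int_{\phi_j<k}\eta|X||\nabla u_j|+\int|f|\eta+\int A\phi_j^{\beta-N-2}+a\int_{\phi_j\ge k}|\nabla\phi_j|^2.$$

The last term tends to zero as $k\to\infty$. The one before it is at most $\int A(1+\phi_{j_0}^{-N-2})$. The first two terms on the right are bounded by half of the gradient term on the left plus $C\int V\eta$. Since $\beta p/(p-1)=N-2+\beta$, Young's inequality gives

$$CV\eta\le\frac B2\eta^{p/(p-1)}+C'V^p\le\frac B2\phi_j^{N-2}\eta+C'V^p.$$

Absorbing these terms and letting $k\to\infty$, we obtain

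$$\sup_j\int\phi_j^\beta|\nabla u_j|^2+\phi_j^{N-2+\beta}<\infty. \tag{16}$$

Let $\phi=\sup_j\phi_j$. By (16) and monotonicity, $\phi$ is finite almost everywhere and both terms of $F(\phi_j)$ converge in $L^1$. Testing (15) with $\eta=1$ bounds $\nabla u_j$ in $L^2$. So $u_j\to u=\log\phi$ weakly in $H^1$.

Weak convergence suffices to pass to the limit if we choose the test functions to cancel the quadratic term. For smooth $\eta$ let $\eta_j=e^{u_j-u}\eta$. Since $u_j\le u$, we have $\eta_j\to\eta$ boundedly, and

$$\mathscr R_{u_j}(\eta_j)=R(\eta_j)+a\int\big\langle\nabla u_j,\ e^{u_j-u}(\nabla\eta-\eta\nabla u)\big\rangle.$$

The second factor in the inner product converges strongly in $L^2$, so $\mathscr R_{u_j}(\eta_j)\to\mathscr R_u(\eta)$. Therefore $\phi$ is a weak solution, and it lies below every supersolution.

The bound (16) passes to $\phi$ by lower semicontinuity. In particular $\phi\in L^{N-1}\cap L^{p/(p-1)}$, and Lemma 2.3 gives (6). $\square$

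We can now prove the main result.

**Theorem 4.5.** *Let $g$ be a rough metric, $\sigma\in L^2$ a transverse-traceless tensor and $\tau$ a constant. Assume at least one of the following:*

- *$g\in H^s$ with $s>(n+2)/4$, or more generally $g\in W^{1,q}$ with $q>(n+2)/2$;*
- *$\lambda_g>-\infty$;*
- *$\tau=0$.*

*Then the Lichnerowicz equation has a minimal weak solution if and only if one of these conditions holds:*

1. *$\sigma\not\equiv0$, $\tau\ne0$;*
2. *$\sigma\not\equiv0$, $\tau=0$, $c_g>0$;*
3. *$\sigma\equiv0$, $\tau=0$, $c_g=0$;*
4. *$\sigma\equiv0$, $\tau\ne0$, $c_g<0$.*

*The minimal solution is unique, up to a constant factor in Case 3. If $\tau\ne0$, then $\tilde g$ has finite volume if and only if $\lambda_g>-\infty$.*

*Proof:* In Cases 2 and 3 we automatically have $\lambda_g\ge0$. So existence follows from (3) and Propositions 4.1, 4.3 and 4.4. Uniqueness was noted after Definition 2.1. The volume is $\int\phi^N$, so the last claim follows from Lemma 3.3 and Proposition 4.3.

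Conversely, let $\phi$ be a minimal solution. By Lemma 3.3, it remains to exclude two possibilities with $\sigma\equiv0$: that $\tau=0$ and $c_g>0$, and that $\tau\ne0$ and $c_g\ge0$. Apply Proposition 4.3 with $(A,B)=(1,0)$ if $c_g>0$, and with $(A,B)=(0,0)$ if $c_g=0$. This gives $\psi=e^v$ with $\mathscr R_v\ge0$ and $\mathscr R_v\ne\mathscr R_u$. Every $\epsilon\psi$ is then a supersolution of the given equation and is not a multiple of $\phi$. So $\phi\le\epsilon\psi$ for all $\epsilon>0$, which is impossible. $\square$

At the scaling regularity the classification takes its classical form.

**Corollary 4.6.** *Let $g$ be a rough metric in $W^{1,n}$, for instance in $H^{n/2}$. Alternatively, let $g$ be any rough metric with scalar curvature bounded below by a function in $L^{n/2}$. Then $c_g$ and $\lambda_g$ have the same sign. For $\sigma\in L^2$, a weak solution in $H^1$ exists exactly in the four cases listed in Section 1. It is unique, up to a constant factor in Case 3.*

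*Proof:* Inequality (7) holds by Lemma 3.1. By Propositions 4.1 and 4.3 and Theorem 4.5, the minimal solutions are exactly the weak solutions in $H^1$.

It remains to exclude $c_g>0=\lambda_g$. In that event take $h_k$ with $\|h_k\|_{L^N}=1$ and $Q(h_k)\to0$. By (7), a subsequence converges in $L^2$ and almost everywhere. Let $\psi$ be the solution with $(A,B)=(1,0)$. Then (9) gives $\int\psi^{-N-2}h_k^2\le Q(h_k)$, so the limit is zero. Now (7) implies $h_k\to0$ in $H^1$, a contradiction. $\square$

By Lemma 2.3 and uniqueness, our solution coincides with that of [Ma05] when $(g,\sigma)\in H^s\times H^{s-1}$ with $s>n/2$.

## 5. The Momentum Constraint

A rough metric in $W^{1,n}$ need not be continuous, so we avoid freezing coefficients. Let $\mathbb L_0W$ be the expression obtained from $\mathbb LW$ by using $\hat\nabla$ in place of the connection of $g$. That is, regard $D=\hat\nabla W$ as an endomorphism with $g$-adjoint $D^*$, and lower an index of $D+D^*-\frac2n(\operatorname{tr}D)I$ using $g$.

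**Proposition 5.1.** *For every rough metric, $\|W\|_{H^1}\lesssim\|\mathbb L_0W\|_{L^2}+\|W\|_{L^2}$.*

*Proof:* Pointwise,

$$|\mathbb L_0W|_g^2=2|D|_g^2+2\big(\operatorname{tr}(D^2)-(\operatorname{tr}D)^2\big)+\Big(2-\frac4n\Big)(\operatorname{tr}D)^2.$$

The last term is nonnegative. The middle term does not involve $g$, and integration by parts shows that its integral against $dV_{\hat g}$ is $-2\int\operatorname{Ric}_{\hat g}(W,W)\,dV_{\hat g}$. Integrating the identity against $dV_{\hat g}$ proves the estimate. $\square$

**Theorem 5.2.** *Let $g$ be a rough metric in $W^{1,n}$. Every symmetric trace-free tensor in $L^2$ is an orthogonal sum $\sigma+\mathbb LW$, with $\sigma$ transverse-traceless and $W\in H^1$. The summands are unique, and the kernel of $\mathbb L$ on $H^1$ is finite dimensional.*

*Proof:* We have $|\mathbb LW-\mathbb L_0W|\lesssim|\hat\nabla g||W|$. By (8), $\mathbb L:H^1\to L^2$ is bounded and satisfies the estimate of Proposition 5.1. So it has closed range and finite dimensional kernel. The orthogonal complement of the range consists of the transverse-traceless tensors, because smooth vector fields are dense in $H^1$. $\square$

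## 6. Regularity at the Scaling Exponent

In this section $n=3$, so $N=6$ and $a=8$, and $g$ is a rough metric in $H^{3/2}$. We use the following standard facts.

- There are embeddings $H^{3/2}\subset W^{1,3}$, $H^{1/2}\subset L^3$ and $L^{3/2}\subset H^{-1/2}$.
- If $v\in W^{1,3}$, then $e^{|v|}\in L^p$ for all $p<\infty$ (Trudinger's inequality).
- Functions in $W^{1,3}\cap L^\infty$ multiply $H^t$ for $|t|\le1$. This follows from the case $t=1$ by duality and interpolation.
- If $t_1,t_2<3/2$ and $t_1+t_2>0$, multiplication is continuous [BCD11, Corollary 2.55] as a map
$$H^{t_1}\times H^{t_2}\to B^{t_1+t_2-3/2}_{2,1}\subset H^{t_1+t_2-3/2}. \tag{17}$$

In particular, smooth functions of $g$ lie in $H^{3/2}\cap L^\infty$, and $R\in H^{-1/2}$.

**Lemma 6.1.** *Let $P=\hat\nabla^*\alpha\hat\nabla$ act on functions or vector fields, where $\alpha\in H^{3/2}\cap L^\infty$, and suppose $P$ satisfies a Gårding inequality on $H^1$. Let $Z\in H^{1/2}$ and $0\le t<1$. Then $P'=P+Z\cdot\hat\nabla$ is Fredholm of index zero from $H^{1+t}$ to $H^{t-1}$. If $z\in H^1$ and $P'z\in H^{t-1}$, then $z\in H^{1+t}$. For $t<1/2$ the same holds after adding a potential in $H^{-1/2}$.*

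*Proof:* The lower order terms are bounded by (17). They are compact because their coefficients can be approximated by smooth ones. So for the first claim it suffices to treat $P$, and the case $t=0$ is standard.

Let $0<t<1$, and let $z\in H^{1+t}$ be supported in a chart. There $P=-\partial\alpha\partial$ up to terms mapping $H^1$ to $L^2$. Write $\delta_yz=z(\cdot+y)-z$. For small $y$, the Gårding inequality gives

$$\|\delta_yz\|_{H^1}\lesssim\|\delta_y(\partial\alpha\partial z)\|_{H^{-1}}+\|(\delta_y\alpha)\,\partial z(\cdot+y)\|_{L^2}+\|\delta_yz\|_{L^2}.$$

Split $\alpha=\alpha_1+\alpha_2$ with $\|\alpha_1\|_{H^{3/2}}\le\epsilon$ and $\alpha_2$ smooth. The middle term is at most

$$\|\delta_y\alpha_1\|_{L^{3/t}}\|\partial z\|_{L^{6/(3-2t)}}+C_\epsilon|y|\,\|z\|_{H^1}.$$

Take the norm in $L^2(|y|^{-3-2t}dy)$ over small $y$. Since $H^{3/2}\subset B^t_{3/t,2}$ and $H^t\subset L^{6/(3-2t)}$, we obtain

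$$\|z\|_{H^{1+t}}\lesssim\|Pz\|_{H^{t-1}}+\epsilon\|z\|_{H^{1+t}}+C_\epsilon\|z\|_{H^1}.$$

For small $\epsilon$ the middle term can be absorbed. Commutators of $P$ with cutoff functions map $H^1$ to $L^2$, so the estimate holds globally and $P$ is semi-Fredholm. The same is true along the segment from $P$ to $\hat\nabla^*\hat\nabla$, so the index is zero.

On passing from $H^1$ to $H^{1+t}$, the kernel of $P'$ can only shrink and the annihilator of its range can only grow. Both indices are zero, so neither space changes. Hence $P'z=P'z'$ for some $z'\in H^{1+t}$, and $z-z'\in H^{1+t}$. (This last step follows [Ma05].) $\square$

We next remove the rough part of the scalar curvature by a conformal change that depends only on $g$.

**Lemma 6.2.** *There is a $v\in H^{3/2}$ such that $G=\mathscr R_v$ belongs to $L^p$ for all $p<\infty$.*

*Proof:* By Lemma 6.1, $1-8\Delta_g:H^{1+t}\to H^{t-1}$ is an isomorphism for $0\le t<1$. Write $R=T+f_0$ with $f_0\in L^\infty$ and $T$ small in $H^{-1/2}$. The quadratic map $v\mapsto|\nabla v|^2$ is bounded from $H^{3/2}$ to $H^{-1/2}$. So

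$$v\mapsto(1-8\Delta_g)^{-1}(8|\nabla v|^2-T)$$

is a contraction of a small ball in $H^{3/2}$. Its fixed point satisfies $\mathscr R_v=f_0-v$. $\square$

Fix such a $v$, and let $\psi=e^v$.

**Theorem 6.3.** *Let $g\in H^{3/2}$ be a rough metric on a 3-manifold, and let $\phi$ be a solution given by Corollary 4.6. The following are equivalent:*

1. *$\psi^{-4}\sigma\in H^{1/2}$.*
2. *$\log\phi\in H^{3/2}$ and $\phi^{-2}\tilde K\in H^{1/2}$.*

*When they hold, $\phi/\psi$ is continuous and positive. In particular, $\tilde g$ is a rough metric in $H^{3/2}$ with $\tilde K\in H^{1/2}$ if and only if $v$ is bounded and $\sigma\in H^{1/2}$.*

*Proof:* Let $u=\log\phi$, $y=v-u$, $z=e^{-y}=\phi/\psi$ and $S=\psi^{-4}\sigma$. Subtracting the equations for $v$ and $u$ gives

$$-8\Delta_gy+8|\nabla y|^2-16\langle\nabla v,\nabla y\rangle=G-F(\phi). \tag{18}$$

We first show that $y$ is bounded above. On $\{y>0\}$ the right side of (18) is at most $G_1=|G|+B\psi^4\in L^2$. For $l>0$ let $y_l=(y-l)_+$ and $E_l=\{y>l\}$. Testing with truncations of $y_l$ gives

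$$8\|\nabla y_l\|_{L^2}^2\le\Big(16\|\nabla v\|_{L^3(E_l)}\|\nabla y_l\|_{L^2}+\|G_1\|_{L^2}\operatorname{Vol}(E_l)^{1/3}\Big)\|y_l\|_{L^6}.$$

For large $l$ the set $E_l$ is small, so $\|y_l\|_{L^6}\lesssim\|\nabla y_l\|_{L^2}$ and the first term on the right can be absorbed. Hence $(l'-l)^6\operatorname{Vol}(E_{l'})\lesssim\operatorname{Vol}(E_l)^2$ for $l'>l$. Since the exponent on the right exceeds one, Stampacchia's iteration lemma [St65, Lemme 4.1] shows that some $E_l$ is null. So $z$ is bounded below by a positive constant.

Assume Condition 1. Then $F(\phi)=|S|^2z^{-8}-B\phi^4\in L^{3/2}$. By Lemma 2.3, $\phi$ solves a linear equation with potential $R-F(\phi)\in H^{-1/2}$. So $\phi\in H^{1+t}$ for all $t<1/2$. Both $\phi$ and $\psi^{-1}$ therefore lie in $W^{1,p}$ for all $p<3$, and so does $z$. Testing (18) with $\zeta\min(z,k)$, as in Lemma 2.3, gives

$$-8\Delta_gz-16\langle\nabla v,\nabla z\rangle=|S|^2z^{-7}-(B\phi^4+G)z\in L^{3/2}.$$

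By Lemma 6.1, $z\in H^{3/2}$. Hence $z^{-1}\in W^{1,3}\cap L^\infty$. It follows that $\nabla y=-z^{-1}\nabla z$ and $\phi^{-4}\sigma=z^{-4}S$ belong to $H^{1/2}$. Finally,

$$\phi^{-2}\tilde K=\phi^{-4}\sigma+\frac\tau3\phi^2g,$$

and $\phi^2g\in H^1$ whenever $u\in H^{3/2}$. This proves Condition 2.

Now assume Condition 2, so that $\phi^{-4}\sigma\in H^{1/2}$. By (18), $(1-8\Delta_g)y$ is a sum of $L^2$ functions and products of pairs of $H^{1/2}$ functions. By (17) it lies in $B^{-1/2}_{2,1}$. Real interpolation of $(1-8\Delta_g)^{-1}$ between $t=1/4$ and $t=3/4$ gives $y\in B^{3/2}_{2,1}\subset C^0$. So $z$ is continuous and positive, and $S=z^4\phi^{-4}\sigma\in H^{1/2}$. The last claim follows, since $u$ is then bounded exactly when $v$ is. $\square$

**Remark.** The tensors in Condition 1 can be generated by a variant of York's procedure. We have $\psi^4\mathbb L(\psi^{-4}W)=\mathbb L_0W+ZW$ with $Z\in H^{1/2}$. Given a symmetric trace-free $S_0\in H^{1/2}$ and a vector field $Y\in H^{3/2}$, the tensor $\sigma=\psi^4(S_0+\mathbb L_0Y)$ is transverse-traceless exactly when

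$$\int\langle S_0+\mathbb L_0Y,\ \mathbb L_0W+ZW\rangle=0\quad\text{for all }W\in H^1.$$

By Proposition 5.1 and Lemma 6.1 this is a Fredholm equation for $Y$. It is solvable once $S_0$ satisfies finitely many linear conditions.

Unbounded conformal factors cannot be avoided at this regularity.

**Example 6.4.** On a flat 3-torus, let $r$ be the distance to a point and let $w=\epsilon\chi(r)\log\log(1/r)$. Here $\chi$ is a cutoff equal to one near $r=0$, and $\epsilon>0$ is small. Replace the flat metric near the point by

$$g=(1+rw')^2dr^2+r^2d\Omega^2.$$

Then $|\partial^j(g-\delta)|\lesssim r^{-j}/|\log r|$, so $g\in W^{2,3/2}\cap C^0\subset H^{3/2}$. The metric $e^{2w}g$ is the pullback of the flat metric by $x\mapsto e^wx$. Since a point has zero capacity, $\phi=e^{w/2}\in H^1$ is a weak solution with $\sigma=0$ and $\tau=0$. It is unbounded, and by Proposition 4.1 every other solution is a multiple of it.

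## 7. Sharpness of the Exponents

For $s\ge1$ let $\mathscr M^s$ be the set of metrics in the Banach space $H^s\cap C^0$. It is a Baire space in which smooth metrics are dense. Write $\mathscr C_g=-a\Delta_g+R_g$. Both obstructions are built from the following perturbation of the Euclidean metric $\delta$.

**Lemma 7.1.** *Given $\epsilon,L>0$, there are a smooth symmetric tensor $\gamma$ and a smooth function $\chi$ on $\mathbb R^n$, supported in $\{|y|<1/2\}$, such that $|\gamma|<\epsilon$ and the metric $\bar g=\delta+\gamma$ satisfies $Q_{\bar g}(\chi)<-L\|\chi\|_{L^N}^2$. For each $\mu>n-2$ there is also a smooth $U>0$ with $\mathscr C_{\bar g}U<0$ everywhere and $U=|y|^{-\mu}$ for $|y|\ge1$.*

*Proof:* Fix $\chi\not\equiv0$ with the stated support, and take

$$\bar g=dy_1^2+e^{2\omega}dy_2^2+e^{-2\omega}dy_3^2+\sum_{i>3}dy_i^2,\qquad\omega=\epsilon'\chi(y)\sin(jy_1),$$

with $\epsilon'$ small and fixed. The volume form is Euclidean. The scalar curvature is a sum of terms linear in $\partial^2\omega$ and terms quadratic in $\partial\omega$, with coefficients depending smoothly on $\omega$. For $\omega$ depending only on $y_1$ it equals $-2(\partial_1\omega)^2$. So for our choice

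$$R_{\bar g}=-2(\epsilon'j\chi)^2\cos^2(jy_1)+O(j),$$

and $Q_{\bar g}(\chi)\to-\infty$ as $j\to\infty$. Fix $j$ large.

The first Dirichlet eigenvalue of $\mathscr C_{\bar g}$ on the unit ball is now negative. Let $\varphi>0$ be an eigenfunction. It is subharmonic where $|y|\ge1/2$. Choose a smooth convex $H\ge0$ that vanishes near $0$ and satisfies $H(t)=t-c$ for $t\ge2c$. Then $H(\varphi)$ extends smoothly by zero, and $\mathscr C_{\bar g}H(\varphi)\le0$ for $|y|\ge1/2$. If $c$ is small, then $\mathscr C_{\bar g}H(\varphi)=\mathscr C_{\bar g}\varphi-cR_{\bar g}<0$ for $|y|\le1/2$.

Let $U_0>0$ be smooth and equal to the strictly subharmonic function $|y|^{-\mu}$ for $|y|\ge1/2$. Then $U=U_0+tH(\varphi)$ has the required properties for large $t$. $\square$

When $s<(n+2)/4$, we can insert enough copies of $\gamma$ to force the conformal factor to be large everywhere.

**Lemma 7.2.** *Suppose $1\le s<(n+2)/4$ and $L\ge1$. Every smooth metric $g_0$ can be approximated in $\mathscr M^s$ by smooth metrics $g_1$ that admit a Lipschitz function $\psi\ge L$ with $\mathscr C_{g_1}\psi+\psi^{N-1}\le0$ weakly.*

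*Proof:* The hypothesis on $s$ allows us to choose $\theta$ with

$$\frac n{n-2}\le\frac n{n-2s}<\theta<\frac{2n}{n-2}.$$

The inequalities $-\theta\frac{n-2}2<2-\mu(\theta-1)<0$ then hold for $\mu=n-2$, and hence for some $\mu>n-2$. For small $d>0$ put $r=d^\theta$ and $T=d^{2+\mu}r^{-\mu}$. As $d\to0$,

$$r/d\to0,\qquad d^{-n}r^{n-2s}\to0,\qquad T\to\infty,\qquad r^2T^{N-2}\to0. \tag{19}$$

Fix $\gamma$ and $U$ from Lemma 7.1, with $\epsilon$ small. Let $\{x_i\}$ be a maximal $d$-separated set in $(M,g_0)$, and let $\rho$ be the distance to this set. There are $O(d^{-n})$ points, and $\rho\le d$. Define $g_1$ by adding $\gamma(x/r)$ to the components of $g_0$ in normal coordinates at each $x_i$. Then $\|g_1-g_0\|_{C^0}\lesssim\epsilon$. The supports are disjoint, so

$$\|g_1-g_0\|_{H^s}^2\le C_\gamma\,d^{-n}r^{n-2s}$$

for integer $s$, and by interpolation for all $s\ge0$. Thus $g_1$ is close to $g_0$ if $\epsilon$ and then $d$ are small.

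Define $\xi=T\,U(x/r)$ within distance $r$ of each $x_i$, and $\xi=T(r/\rho)^\mu$ elsewhere. Then $\xi$ is Lipschitz and comparable to $T(r/\bar\rho)^\mu$, where $\bar\rho=\max(\rho,r)$. We claim that

$$\mathscr C_{g_1}\xi\le-c\,\bar\rho^{-2}\xi \tag{20}$$

weakly, with $c>0$ independent of small $d$.

On $\{\rho<2r\}$ this follows from $\mathscr C_{\bar g}U<0$, because the rescaled metrics converge smoothly to $\bar g$, uniformly in $i$. On $\{\rho>r\}$ we have $g_1=g_0$. There $\rho^{-\mu}$ is locally a maximum of finitely many functions $\rho_i^{-\mu}$, where $\rho_i<2d$ is the distance to $x_i$. Each satisfies

$$\Delta\rho_i^{-\mu}=\mu\big(\mu+2-n+O(d^2)\big)\rho_i^{-\mu-2}.$$

By Kato's inequality, the differential inequality $\Delta w\ge cw^{1+2/\mu}$ passes to maxima. Since $|R_{g_0}|\lesssim d^2\rho^{-2}$, this proves (20).

Now let $\psi=L+\Lambda\xi$. For a dimensional constant $C$,

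$$\mathscr C_{g_1}\psi+\psi^{N-1}\le-c\Lambda\bar\rho^{-2}\xi+L|R_{g_1}|+CL^{N-1}+C(\Lambda\xi)^{N-1}.$$

We have $\bar\rho^{-2}\xi\gtrsim(d/\bar\rho)^{2+\mu}\ge1$. So we can fix $\Lambda$, independent of $d$, such that one third of the negative term dominates $L|R_{g_0}|+CL^{N-1}$. Where $g_1\ne g_0$ we have $|R_{g_1}|\lesssim r^{-2}$ and $\bar\rho^{-2}\xi\gtrsim r^{-2}T$. Everywhere $\bar\rho^2\xi^{N-2}\lesssim r^2T^{N-2}$, because $\mu(N-2)>2$. By (19), the remaining positive terms are also dominated when $d$ is small. $\square$

**Theorem 7.3.** *Let $M$ be any compact connected manifold without boundary of dimension $n\ge3$.*

1. *If $1\le s<n/2$, then $\lambda_g=-\infty$ for a residual set of $g\in\mathscr M^s$. These metrics admit no weak solution with $\tau=0$, and no weak solution of finite volume.*
2. *If $1\le s<(n+2)/4$, then for a residual set of $g\in\mathscr M^s$ there is no weak solution, for any $\sigma\in L^2$ and any constant $\tau$.*

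*Proof:* For fixed $h$ the Yamabe quotient is continuous in $g\in\mathscr M^s$, so $\{\lambda_g<-L\}$ is open. To see that it is dense, take a smooth $g_0$ and add a single copy of $\gamma(x/r)$ in normal coordinates at one point. The perturbation is $O(\epsilon)$ in $C^0$ and $O(r^{n/2-s})$ in $H^s$. By scale invariance, the Yamabe quotient of $\chi(x/r)$ converges as $r\to0$ to that of $\chi$ for $\bar g$, which is less than $-L$. Intersecting over $L\in\mathbb N$ and applying Lemma 3.3 proves the first claim.

For the second, let $\mathscr S_g$ be the set of supersolutions for $g$ with $(A,B)=(0,1)$. Every weak solution, for any $A$ and $B$, has a constant multiple in $\mathscr S_g$. Let $\mathscr U_L$ be the interior of the set of metrics $g$ such that every $\phi\in\mathscr S_g$ exceeds $L/2$ on at least half of the $\hat g$-volume of $M$. Supersolutions are finite almost everywhere, so $\mathscr S_g$ is empty for $g\in\bigcap_{L\in\mathbb N}\mathscr U_L$. It therefore suffices to show that each metric $g_1$ from Lemma 7.2 lies in $\mathscr U_L$.

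Let $\psi$ be the function from that lemma, and put $v=\log\psi$. The coefficients $X\in L^2$ and $f\in L^1$ depend continuously on $g\in\mathscr M^s$. So, given $\kappa\in(0,1)$, every $g$ sufficiently close to $g_1$ satisfies

$$\mathscr R_v(\eta)+\int\psi^{N-2}\eta\le\kappa\big(\|\nabla\eta\|_{L^2}+\|\eta\|_{L^\infty}\big),\qquad0\le\eta\in\mathscr A.$$

Let $\phi=e^u\in\mathscr S_g$, $w=(v-u)_+$, and $\eta=(\psi^2-\phi^2)_+=\psi^2(1-e^{-2w})$. Apply (10) with the roles of $\phi$ and $\psi$ exchanged and with $h=\psi$, so that $E=0$. This gives

$$a\int\psi^2|\nabla w|^2+\int(\psi^{N-2}-\phi^{N-2})\eta\le C\kappa\big(1+\|\nabla w\|_{L^2}\big),$$

where $C$ depends only on $\psi$ and $g_1$. Since $\psi\ge1$, the gradient term on the right can be absorbed. Hence

$$\int(\psi^{N-2}-\phi^{N-2})(\psi^2-\phi^2)_+\le C'\kappa.$$

The integrand is nonnegative, and on $\{\phi\le L/2\}$ it is bounded below by a positive constant depending only on $L$ and $n$. For small $\kappa$ this set therefore has less than half the volume of $M$, uniformly in $\phi$. So $g_1\in\mathscr U_L$. $\square$

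For $(n+2)/4<s<n/2$, Theorems 4.5 and 7.3 show that a generic metric in $\mathscr M^s$ is conformal to a weak vacuum solution with $\sigma=0$ and any prescribed $\tau\ne0$. For $1\le s<(n+2)/4$, a generic metric is conformal to no weak CMC solution.
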